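\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1truein]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A relative energy proof of the superballistic limit]
{A relative energy proof of the superballistic scaling limit of
stochastic harmonic chains with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite harmonic chain with couplings $|x|^{-\theta}$,
$\theta>1$, and a noise that exchanges momenta. Suda proved that, for
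initial data of phononic type, the momentum and the generalized tension
converge in mean square to the solution of a wave equation, which is
fractional when $\theta<3$. We give a short proof, valid for every
$\theta>1$ and every strength of the noise. One differentiation of the
squared distance between the noisy chain and the noiseless chain shows
that the noise has no effect before the diffusive time scale. The
noiseless chain is then handled by dominated convergence, using only the
leading term of the dispersion relation. We also recover the scaling
limits of the energy and of the recentered normal modes, the latter with
corrected limiting equations.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic chains with a conservative noise are among the few models in
which anomalous energy transport can be derived rigorously
\cite{JKO,KO}. The positions $q_x$ and momenta $p_x$, $x\in\Z$, formally
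obey
\[
dq_x=p_x\,dt,\qquad dp_x=-(\alpha*q)_x\,dt+\text{noise},
\]
where the noise has strength $\gamma\ge0$ and mixes neighboring momenta
without changing their sum or the sum of their squares. For exponentially
decaying $\alpha$, Komorowski and Olla \cite{KO} showed that the phononic
part of a configuration follows the wave equation on the ballistic time
scale, while the thermal part moves only on a longer, superdiffusive
scale.

This paper concerns the long-range interaction
\[
\alpha_x:=-|x|^{-\theta}\quad(x\ne0),\qquad
\alpha_0:=2\sum_{x\ge1}x^{-\theta},\qquad\theta>1 .
\]
Suda treated the thermal part of this model in \cite{S2} and the phononic
part in \cite{S}. Our aim is a simpler proof of the main theorem of
\cite{S}.

\begin{description}
\item[The superballistic limit]
In \cite[Theorem 1]{S}, the momentum $p$ and a generalized tension $l$ are
observed at the sites $y/\e$ and the times $t/j_\theta(\e)$, where
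\begin{equation}\label{eq:j}
j_\theta(\e):=\begin{dcases}
\e^{(\theta-1)/2}&1<\theta<3,\\
\e\sqrt{\log\e^{-1}}&\theta=3,\\
\e&\theta>3.
\end{dcases}
\end{equation}
They converge in mean square to the solution of
\begin{equation}\label{eq:wave}
\partial_t\bar p=\sqrt{C_1(\theta)}\,\mathcal D_\theta\bar l,\qquad
\partial_t\bar l=\sqrt{C_1(\theta)}\,\mathcal D_\theta\bar p .
\end{equation}
Here $\mathcal D_\theta$ has the symbol $i\sgn(\xi)|2\pi\xi|^a$ with
$a:=\min\{(\theta-1)/2,1\}$, and $C_1(\theta)$ is given in \eqref{eq:C1}.

The proof in \cite{S}, which adapts \cite[Section 4]{KO}, is the only one
we know. It begins with the mean dynamics, a damped $2\times2$ system at
each frequency. It uses uniform bounds for the exponentials of these
matrices, a perturbation argument at bounded frequencies, a separate
estimate at large frequencies, and an expansion of $\hat\alpha$ with
remainders in eleven ranges of $\theta$. The variance is then controlled
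by conservation of energy.

\item[Comparison with the noiseless chain]
We remove the noise first, before any scaling. Let $u=(p,l)$ be the noisy
chain and let $v$ be a solution of the noiseless one. Both have constant
$\ell^2$ norm, so their distance is determined by $\langle u,v\rangle$.
When the expectation of this product is differentiated, the Hamiltonian
terms cancel. Only a second difference operator is left, and it can be put
on $v$. If $v$ varies on the scale $\e^{-1}$, the two chains therefore
stay close for all times $o(\e^{-2})$, whatever the interaction. The
noiseless chain merely rotates each Fourier mode, so its limit follows
from the pointwise limit of the frequency. This proves
Theorem~\ref{thm:main} with no damped system, no frequency cutoff and no
remainder estimates for $\hat\alpha$.

\item[Energy and normal modes]
The other three theorems of \cite{S} also have short proofs. For the
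energy, the Cauchy--Schwarz inequality replaces the two-variable expansion
\cite[Lemma A.2]{S}. The law of large numbers for the normal modes
concerns times $o(\e^{-2})$, so it follows from the same comparison as
Theorem~\ref{thm:main}. The limiting equations that we obtain for the
normal modes differ from those printed in \cite{S}; see
Remark~\ref{rem:correction}.
\end{description}

The comparison is a linear instance of the relative energy method of
Dafermos \cite{Da} and DiPerna \cite{Di}. The idea of using energy
conservation to pass from first moments to mean square convergence is
already in \cite{KO,S}, and the variable $l$ is due to \cite{S}. The
leading behavior of $\hat\alpha$ is well known, and the same three regimes
occur in the work of Kirkpatrick, Lenzmann and Staffilani \cite{KLS} on
discrete Schr\"odinger equations. We prove what we need about
$\hat\alpha$, and use no result of these papers.

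Sections 2--4 contain the notation, the model and the statements. The
proof of Theorem~\ref{thm:main} consists of the conservation law
\eqref{eq:cons}, Section~\ref{sec:main}, and the elementary
Lemmas~\ref{lem:first} and~\ref{lem:sample}. Sections~\ref{sec:energy}
and~\ref{sec:modes} and Lemma~\ref{lem:second} serve only the other
theorems.

\section{Notations}

We put $\T:=[-\frac12,\frac12)$ and write $\ell^2$ for the square summable
sequences on $\Z$ with values in $\R$ or $\R^2$. The scalar product is
$\langle\cdot,\cdot\rangle$, the norm is $\|\cdot\|$, and
$\|u\|_\e^2:=\e\|u\|^2$. Convolutions and Fourier transforms act
componentwise, with
\[
\hat u(k):=\sum_{x\in\Z}e^{-2\pi ikx}u_x,\qquad
\tilde g(\xi):=\int_\R e^{-2\pi i\xi y}g(y)\,dy .
\]
For a real profile $g$ on $\R$, the sequence $(g(\e x))_{x\in\Z}$ is
denoted by $g(\e\,\cdot)$. We also define
\[
\F_\e u(\xi):=\e\,\hat u(\e\xi)\one_{\T/\e}(\xi),\qquad
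(P_\e g)_x:=\int_{\T/\e}e^{2\pi i\xi\e x}\tilde g(\xi)\,d\xi .
\]
The sequence $P_\e g$ is real. Parseval's identity and Fourier inversion
give
\begin{equation}\label{eq:parseval}
\|\F_\e u\|_{L^2(\R)}=\|u\|_\e,\qquad
\F_\e P_\e g=\one_{\T/\e}\,\tilde g .
\end{equation}

\section{The dynamics}

\subsection{Formal description and generalized tension}

Let
\[
\hat\alpha(k)=\sum_{x\ge1}\frac{2-2\cos2\pi kx}{x^\theta},\qquad
\sigma(k):=\sgn(k)\sqrt{\hat\alpha(k)}\quad(k\in\T).
\]
The operator $D$ with symbol $i\sigma(k)$ is bounded and skew-adjoint on
real $\ell^2$, and $D^2q=-\alpha*q$. The generalized tension is formally
$l:=Dq$. In the variable $u=(p,l)$ the noiseless chain reads $\dot u=Au$,
where $A(p,l):=(Dl,Dp)$ is again skew-adjoint. Its flow $e^{tA}$ has the
symbol $U(t\sigma(k))$, where
\[
U(s):=\begin{pmatrix}\cos s&i\sin s\\ i\sin s&\cos s\end{pmatrix}.
\]
The matrix $U(s)$ is unitary, with eigenvectors $(1,\pm1)$ and eigenvalues
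$e^{\pm is}$.

To describe the noise, let $Y_xp$ be the sequence which takes the values
\[
p_x-p_{x+1},\qquad p_{x+1}-p_{x-1},\qquad p_{x-1}-p_x
\]
at the sites $x-1$, $x$, $x+1$, and vanishes elsewhere. Let $\beta_0=6$,
$\beta_{\pm1}=-2$, $\beta_{\pm2}=-1$, and $\beta_x=0$ for $|x|>2$.
Expanding the products, we find
\begin{equation}\label{eq:Y}
\langle p,Y_xp\rangle=0,\qquad
\sum_x\|Y_xp\|^2=\langle p,\beta*p\rangle .
\end{equation}
Moreover,
\begin{equation}\label{eq:beta}
0\le\hat\beta(k)=8\sin^2\pi k+4\sin^22\pi k\le6(2\pi k)^2 .
\end{equation}

\subsection{Rigorous definition and energy}

Given independent standard Brownian motions $w_x$, the chain is the
$\ell^2$-valued solution $u(t)=(p(t),l(t))$ of
\begin{equation}\label{eq:sde}
dp=\Big(Dl-\frac\gamma2\,\beta*p\Big)dt+\sqrt\gamma\sum_xY_xp\,dw_x,
\qquad dl=Dp\,dt .
\end{equation}
In \cite{S} the same equation is written for the wave function
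$\hat\psi(k)=i(\hat p(k)-\sgn(k)\hat l(k))$.

The drift in \eqref{eq:sde} is a bounded linear operator. By \eqref{eq:Y},
the noise coefficient is a bounded linear map into the Hilbert--Schmidt
operators. For square integrable initial data independent of the noise,
such an equation has a unique continuous solution, its second moment is
locally bounded, and It\^o's formula applies
\cite[Chapters 4 and 7]{DZ}. By \eqref{eq:Y} and the skew-adjointness of
$A$, that formula gives $d\|u\|^2=0$. Hence
\begin{equation}\label{eq:cons}
\|u(t)\|=\|u(0)\|\quad\text{almost surely.}
\end{equation}

The rest of this section is used only for Theorem~\ref{thm:energy}. Let
$G_z$ have the symbol $g_z(k):=(e^{2\pi ikz}-1)/(i\sigma(k))$, so that
$(G_zl)_x$ stands for $q_{x+z}-q_x$. The energy at the site $x$ is
\[
e_x(u):=\frac12p_x^2+\frac14\sum_{z\ne0}|z|^{-\theta}(G_zl)_x^2 .
\]
Pairing $z$ with $-z$, we obtain, for $k,k'\in\T\setminus\{0\}$,
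\[
K(k,k'):=\sum_{z\ne0}|z|^{-\theta}g_z(k)\overline{g_z(k')}
=\frac{\hat\alpha(k)+\hat\alpha(k')-\hat\alpha(k-k')}
{\sigma(k)\sigma(k')} .
\]
In particular $K(k,k)=2$. Thus each $G_z$ is bounded, and by the
Cauchy--Schwarz inequality the absolute values of the terms of this series
have sum at most $2$. It follows that
\begin{equation}\label{eq:K}
|K|\le2,\qquad\sum_xe_x(u)=\frac12\|u\|^2,
\end{equation}
and that
\begin{equation}\label{eq:efourier}
e_x(u)=\int_{\T^2}e^{2\pi i(k-k')x}
\Big[\frac12\hat p(k)\overline{\hat p(k')}
+\frac14K(k,k')\hat l(k)\overline{\hat l(k')}\Big]dk\,dk' .
\end{equation}
Expressed through $\hat\psi$, this last formula is the definition of $e_x$
in \cite{S}.

\section{Main Results}

\subsection{Superballistic scaling limit}

The initial law depends on $\e\in(0,1)$, and $\E_\e$ is the corresponding
expectation. As in \cite{KO,S}, we impose the \emph{phononic type
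condition}: for some $\bar u_0=(\bar p_0,\bar l_0)$ with components in
$C_0^\infty(\R)$,
\begin{equation}\label{eq:phononic}
\lim_{\e\to0}\E_\e\|u(0)-\bar u_0(\e\,\cdot)\|_\e^2=0 .
\end{equation}
By \eqref{eq:cons}, $\E_\e\|u(t)\|_\e^2$ is then bounded uniformly in
$t\ge0$ and in small $\e$. Put
\begin{equation}\label{eq:C1}
C_1(\theta):=\begin{dcases}
\int_0^\infty\frac{2-2\cos y}{y^\theta}\,dy&1<\theta<3,\\
1&\theta=3,\\
\sum_{x\ge1}x^{2-\theta}&\theta>3,
\end{dcases}
\end{equation}
and $\Omega(\xi):=\sqrt{C_1(\theta)}\sgn(\xi)|2\pi\xi|^a$. (The exponent
$2-\theta$ is misprinted as $-\theta$ in the statement of
\cite[Lemma A.1]{S}, but is correct in its proof.) The solution
$\bar u=(\bar p,\bar l)$ of \eqref{eq:wave} with initial value $\bar u_0$
is given by
\begin{equation}\label{eq:ubar}
\tilde{\bar u}(\xi,t)=U(t\Omega(\xi))\,\tilde{\bar u}_0(\xi).
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{S}}]\label{thm:main}
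Let $\theta>1$ and $\gamma\ge0$, and let \eqref{eq:phononic} hold. Then,
uniformly for $t$ in bounded subsets of $[0,\infty)$,
\begin{gather}
\lim_{\e\to0}\int_{\T/\e}\E_\e\Big|\e\,\hat u\Big(\e\xi,
\frac t{j_\theta(\e)}\Big)-\tilde{\bar u}(\xi,t)\Big|^2d\xi=0,
\label{eq:mainF}\\
\lim_{\e\to0}\e\sum_{x\in\Z}\E_\e\Big|u_x\Big(\frac t{j_\theta(\e)}\Big)
-\bar u(\e x,t)\Big|^2=0 .\label{eq:mainZ}
\end{gather}
\end{theorem}

The macroscopic energy is $\bar e:=\frac12\bar p^2+\frac14L_\theta$, where
$L_\theta:=2\bar l^{\,2}$ if $\theta\ge3$, and
\[
L_\theta:=2Q\,(-\Delta)^aQ-(-\Delta)^a(Q^2),\qquad
Q:=\mathcal D_\theta^{-1}\bar l,\qquad\text{if }1<\theta<3 .
\]

\begin{theorem}[{\cite[Theorem 2]{S}}]\label{thm:energy}
Under the same assumptions, for $t\ge0$ and $J\in C_0^\infty(\R)$,
\[
\lim_{\e\to0}\e\sum_{x\in\Z}
\E_\e\big[e_x\big(u(t/j_\theta(\e))\big)\big]J(\e x)
=\int_\R\bar e(y,t)J(y)\,dy .
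\]
\end{theorem}

\subsection{Fluctuations of normal modes}

Let $\theta>2$. Put $f^\pm:=p\pm l$ and
$\bar f_0^\pm:=\bar p_0\pm\bar l_0$, and let $S^\pm_\theta(t)$ have the
symbol $e^{\pm it\Omega(\xi)}$. Define
\[
\big(m_\theta(\e),B_\theta(\xi)\big):=\begin{dcases}
\big(\e^{3-\theta},\ C_2(\theta)|2\pi\xi|^2\big)&2<\theta<3,\\
\big(1/\log\e^{-1},\ |2\pi\xi|^2(\tfrac32-\log|2\pi\xi|)\big)&\theta=3,\\
\big(\e^{\theta-3},\ C_2(\theta)|2\pi\xi|^{\theta-1}\big)&3<\theta\le4,\\
(\e,\ 0)&\theta>4,
\end{dcases}
\]
with $C_2(\theta)$ as in \eqref{eq:C2}, and
$n_\theta(\e):=j_\theta(\e)m_\theta(\e)$. These are the time scales of
\cite{S}. Note that $\e^2/n_\theta(\e)\to0$ if $\theta<4$, whereas
$n_\theta(\e)=\e^2$ if $\theta\ge4$.

For $t\ge0$ and real $J\in C_0^\infty(\R)$, the recentered modes are
\[
X_\e^\pm:=\e\sum_{x\in\Z}f_x^\pm\Big(\frac t{n_\theta(\e)}\Big)
\Big(S_\theta^\pm\Big(\frac t{m_\theta(\e)}\Big)J\Big)(\e x).
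\]
Their limiting profiles $\bar F^\pm$ are defined by
\begin{equation}\label{eq:Fbar}
\tilde{\bar F}^\pm(\xi,t):=
\exp\Big(\pm it\,\frac{B_\theta(\xi)}{2\Omega(\xi)}
-\one_{\{\theta\ge4\}}\frac{3\gamma}2(2\pi\xi)^2t\Big)
\tilde{\bar f}_0^\pm(\xi),\qquad\xi\ne0 .
\end{equation}

\begin{theorem}\label{thm:mean}
If $\theta>2$, $\gamma\ge0$ and \eqref{eq:phononic} holds, then
\[
\lim_{\e\to0}\E_\e X^\pm_\e=\int_\R\bar F^\pm(y,t)J(y)\,dy .
\]
\end{theorem}

\begin{theorem}\label{thm:lln}
If moreover $\theta<4$, then $X_\e^\pm$ converges to this limit in mean
square.
\end{theorem}

\begin{remark}\label{rem:correction}
These are Theorems 3 and 4 of \cite{S}, with two changes to the limit
printed in the arXiv version. First, expanding $\sqrt{\hat\alpha}$
produces the factor $\frac12$ in $B_\theta/(2\Omega)$. It is missing there
(for $\theta=3$, from the logarithmic term only). Second, for $\theta\ge4$
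the equations printed there couple $\bar F^+$ with $\bar F^-$. The two
modes are recentered in opposite directions, however, so their coupling
carries the phase $e^{\mp2it\Omega(\xi)/\e}$. Lemma~\ref{lem:decouple}
shows that it disappears in the limit. The limiting equations for
exponentially decaying interactions in \cite[Theorem 3.4]{KO} are also
decoupled.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Comparison with the noiseless chain}

The theorem rests on the following inequality, in which no scaling
appears.

\begin{proposition}\label{prop:rel}
Let $u$ solve \eqref{eq:sde} with $\E\|u(0)\|^2<\infty$. For every
deterministic $v\in\ell^2$ and $s\ge0$,
\[
\E\|u(s)-e^{sA}v\|^2\le
\E\|u(0)-v\|^2+\gamma s\,\|\beta*v\|\;\E\|u(0)\| .
\]
\end{proposition}

By homogeneity, the same inequality holds for $\|\cdot\|_\e$. We deduce
the theorem and then prove the proposition.

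\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ubar}, $|\tilde{\bar u}(\xi,t)|=|\tilde{\bar u}_0(\xi)|$.
Lemma~\ref{lem:sample} therefore gives
\begin{equation}\label{eq:sampled}
\sup_{t\ge0}\|\bar u(\e\,\cdot,t)-P_\e\bar u(t)\|_\e\to0 .
\end{equation}
By \eqref{eq:parseval}, the integral in \eqref{eq:mainF} equals
$\E_\e\|u(t/j_\theta(\e))-P_\e\bar u(t)\|_\e^2$. In view of
\eqref{eq:sampled}, both assertions follow if this quantity tends to zero
uniformly for $t\le T$.

Apply Proposition~\ref{prop:rel} to $v_\e:=P_\e\bar u_0$. The initial
error tends to zero by \eqref{eq:phononic} and \eqref{eq:sampled}, and
$\|\beta*v_\e\|_\e\le6\e^2\|\bar u_0''\|_{L^2}$ by \eqref{eq:parseval} and
\eqref{eq:beta}. Hence
\begin{equation}\label{eq:key}
\E_\e\|u(s)-e^{sA}v_\e\|_\e^2\le o(1)+C\e^2s\qquad(s\ge0),
\end{equation}
where $C$ is a constant and $o(1)$ does not depend on $s$. Since
$j_\theta(\e)\ge\e$ for small $\e$, the right-hand side tends to zero
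uniformly for $s\le T/j_\theta(\e)$.

It remains to treat the noiseless chain. The matrix $U(s)-U(s')$ has norm
at most $\min\{2,|s-s'|\}$. Thus, by \eqref{eq:parseval} and
\eqref{eq:ubar}, for $t\le T$,
\[
\|e^{tA/j_\theta(\e)}v_\e-P_\e\bar u(t)\|_\e^2
\le\int_{\T/\e}\min\Big\{2,\,
T\Big|\frac{\sigma(\e\xi)}{j_\theta(\e)}-\Omega(\xi)\Big|\Big\}^2
|\tilde{\bar u}_0(\xi)|^2\,d\xi .
\]
The integrand is at most $4|\tilde{\bar u}_0|^2$, and it tends to zero
pointwise by Lemma~\ref{lem:first}. Dominated convergence finishes the
proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rel}}

Write $v(s):=e^{sA}v=(p^0(s),l^0(s))$. Both $\|u(s)\|$ and $\|v(s)\|$ are
constant. Using \eqref{eq:sde}, whose martingale part has mean zero, we
get
\begin{align*}
\frac d{ds}\E\|u(s)-v(s)\|^2&=-2\frac d{ds}\langle\E u(s),v(s)\rangle\\
&=-2\langle A\E u(s),v(s)\rangle-2\langle\E u(s),Av(s)\rangle
+\gamma\langle\beta*\E p(s),p^0(s)\rangle\\
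&=\gamma\langle\E p(s),\beta*p^0(s)\rangle ,
\end{align*}
because $A$ is skew-adjoint and $\beta$ is even. Now
$\|\E p(s)\|\le\E\|u(0)\|$ by \eqref{eq:cons}. Also
$\|\beta*p^0(s)\|\le\|\beta*v\|$, since convolution commutes with the
isometry $e^{sA}$. Integration in $s$ gives the claim. \qed

\section{Proof of Theorem \ref{thm:energy}}\label{sec:energy}

Each $e_x$ is a nonnegative quadratic form, so
$|e_x(u)-e_x(v)|\le e_x(u-v)^{1/2}e_x(u+v)^{1/2}$. Summing and using
\eqref{eq:K}, we get
\[
\e\sum_x|e_x(u)-e_x(v)|\le\frac12\|u-v\|_\e\|u+v\|_\e .
\]
By Theorem~\ref{thm:main} we may therefore replace $u(t/j_\theta(\e))$ by
$P_\e\bar u(t)$. We suppress $t$ and put
$J_\e(\zeta):=\e\sum_xJ(\e x)e^{2\pi i\zeta\e x}$. By \eqref{eq:efourier},
$\e\sum_xe_x(P_\e\bar u)J(\e x)$ equals
\[
\int_{(\T/\e)^2}J_\e(\xi-\eta)
\Big[\frac12\tilde{\bar p}(\xi)\overline{\tilde{\bar p}(\eta)}
+\frac14K(\e\xi,\e\eta)\tilde{\bar l}(\xi)
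\overline{\tilde{\bar l}(\eta)}\Big]d\xi\,d\eta .
\]
The Riemann sums $J_\e(\zeta)$ are uniformly bounded and tend to
$\int J(y)e^{2\pi i\zeta y}dy$. We have $|K|\le2$, and by
Lemma~\ref{lem:first}
\[
K(\e\xi,\e\eta)\to K_0(\xi,\eta):=
\frac{\Omega(\xi)^2+\Omega(\eta)^2-\Omega(\xi-\eta)^2}
{\Omega(\xi)\Omega(\eta)}\qquad(\xi\eta\ne0).
\]
Since $\tilde{\bar u}$ is integrable, dominated convergence applies. The
limit is $\int\bar eJ$, provided that
\[
L_\theta(y)=\int_{\R^2}e^{2\pi i(\xi-\eta)y}K_0(\xi,\eta)
\tilde{\bar l}(\xi)\overline{\tilde{\bar l}(\eta)}\,d\xi\,d\eta .
\]
For $\theta\ge3$ this holds because $\Omega$ is linear, so that $K_0=2$.
For $\theta<3$ it is the definition of $L_\theta$ in Fourier variables.
Indeed, $(-\Delta)^a$ has the symbol $\Omega^2/C_1(\theta)$, and
$\tilde Q=\sqrt{C_1(\theta)}\,\tilde{\bar l}/(i\Omega)$ decays rapidly and
is integrable at the origin, as $a<1$. \qed

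\section{Proof of Theorems \ref{thm:mean} and \ref{thm:lln}}
\label{sec:modes}

We abbreviate $j_\theta(\e),m_\theta(\e),n_\theta(\e)$ to $j,m,n$. Apply
Lemma~\ref{lem:sample} to $S^\pm_\theta(t/m)J$, whose Fourier transform
has modulus $|\tilde J|$. Since $\E_\e\|f^\pm(t/n)\|_\e^2$ is bounded, we
obtain
\begin{equation}\label{eq:X}
X_\e^\pm=\int_{\T/\e}\F_\e\big[f^\pm(t/n)\big](\xi)\,
e^{\mp it\Omega(\xi)/m}\tilde J(-\xi)\,d\xi+o(1)
\end{equation}
in mean square. By Lemmas~\ref{lem:first} and~\ref{lem:second}, for
$\xi\ne0$,
\begin{equation}\label{eq:phase}
\frac{\sigma(\e\xi)}n-\frac{\Omega(\xi)}m
=\frac{\hat\alpha(\e\xi)/j^2-\Omega(\xi)^2}
{m\,\big(\sigma(\e\xi)/j+\Omega(\xi)\big)}
\longrightarrow\frac{B_\theta(\xi)}{2\Omega(\xi)} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:mean}}

Let $\phi^\pm(k,s)$ be the Fourier transform of $\E_\e f^\pm(s)$. Put
$\phi:=(\phi^+,\phi^-)$ and $\rho:=\gamma\hat\beta/4$. The next proof
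corrects the modes by a small term, a device used in
\cite[Section 3.3]{KO}.

\begin{lemma}\label{lem:decouple}
There is an absolute constant $C$ such that, for $s\ge0$ and almost every
$k\in\T$,
\[
\big|\phi^\pm(k,s)-e^{(\pm i\sigma(k)-\rho(k))s}\phi^\pm(k,0)\big|
\le C\gamma|k|\,|\phi(k,0)| .
\]
\end{lemma}

\begin{proof}
Fix $k\ne0$. By \eqref{eq:sde},
$\partial_s\phi^\pm=\pm i\sigma\phi^\pm-\rho(\phi^++\phi^-)$, and hence
$\partial_s|\phi|^2=-2\rho|\phi^++\phi^-|^2\le0$. With
$c:=i\rho/(2\sigma)$, the function $z:=\phi^++c\phi^-$ satisfies
\[
\partial_sz=(i\sigma-\rho)z-c\rho\,\phi^+ .
\]
As $\int_0^s\rho e^{-\rho r}dr\le1$, we get
$|z(s)-e^{(i\sigma-\rho)s}z(0)|\le|c||\phi(0)|$. Replacing $z$ by $\phi^+$
at the times $0$ and $s$ costs at most $2|c||\phi(0)|$. Finally,
$|\sigma(k)|\ge2|\sin\pi k|\ge4|k|$, so $|c|\le\pi^2\gamma|k|$ by
\eqref{eq:beta}. For $\phi^-$, exchange the modes and change the sign of
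$\sigma$.
\end{proof}

Take expectations in \eqref{eq:X}. By the lemma, we may replace
$\E_\e\F_\e[f^\pm(t/n)](\xi)$ by
\[
e^{(\pm i\sigma(\e\xi)-\rho(\e\xi))t/n}\;\E_\e\F_\e[f^\pm(0)](\xi),
\]
with an error of order
$\e\,\|\E_\e u(0)\|_\e\|\xi\tilde J\|_{L^2}=O(\e)$. The exponential has
modulus at most one, and the last factor tends to $\tilde{\bar f}_0^\pm$
in $L^2(\R)$ by \eqref{eq:phononic} and \eqref{eq:sampled}. Moreover,
\eqref{eq:beta} gives
$\rho(\e\xi)/n\to\one_{\{\theta\ge4\}}\frac{3\gamma}2(2\pi\xi)^2$. By
\eqref{eq:phase} and dominated convergence,
\[
\E_\e X^\pm_\e\to\int_\R\tilde{\bar F}^\pm(\xi,t)\tilde J(-\xi)\,d\xi
=\int_\R\bar F^\pm(y,t)J(y)\,dy ,
\]
as claimed. \qed

\subsection{Proof of Theorem \ref{thm:lln}}

Here $\e^2/n\to0$. Thus \eqref{eq:key} allows us to replace
$\F_\e[f^\pm(t/n)](\xi)$ in \eqref{eq:X} by the deterministic function
$e^{\pm it\sigma(\e\xi)/n}\tilde{\bar f}_0^\pm(\xi)$, with an error that
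vanishes in mean square. The result follows from \eqref{eq:phase} and
dominated convergence. \qed

\appendix

\section{Behavior of $\hat\alpha(k)$ as $k\to0$}

Fix $\xi\ne0$. Put $\kappa:=2\pi\e|\xi|$ and $\chi(y):=2-2\cos y$, so that
\[
\hat\alpha(\e\xi)=\sum_{x\ge1}\frac{\chi(\kappa x)}{x^\theta},\qquad
0\le\chi(y)\le\min\{y^2,4\},\qquad|\chi(y)-y^2|\le y^4 .
\]
If $h$ is continuous on $(0,\infty)$ and $|h|$ has a nonincreasing
integrable majorant, then dominated convergence gives
\begin{equation}\label{eq:riemann}
\kappa\sum_{x\ge1}h(\kappa x)
=\int_0^\infty h(\kappa\lceil y/\kappa\rceil)\,dy
\longrightarrow\int_0^\infty h(y)\,dy\qquad(\kappa\to0).
\end{equation}

\begin{lemma}\label{lem:first}
For $\theta>1$ and $\xi\in\R$, we have
$\sigma(\e\xi)/j_\theta(\e)\to\Omega(\xi)$ as $\e\to0$.
\end{lemma}

\begin{proof}
The signs agree, so it suffices to compare the squares for $\xi\ne0$.

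If $\theta<3$, apply \eqref{eq:riemann} to $h(y)=\chi(y)y^{-\theta}$, with
the majorant $4\min\{y^{-\max(\theta-2,0)},y^{-\theta}\}$. This gives
$\hat\alpha(\e\xi)/\kappa^{\theta-1}\to C_1(\theta)$.

If $\theta=3$, the terms with $x>1/\kappa$ contribute $O(\kappa^2)$. The
others contribute
$\sum_{x\le1/\kappa}(\kappa^2/x+O(\kappa^4x))
=\kappa^2\log\kappa^{-1}+O(\kappa^2)$, and
$\log\kappa^{-1}/\log\e^{-1}\to1$.

If $\theta>3$, then
$\hat\alpha(\e\xi)/\kappa^2\to\sum_{x\ge1}x^{2-\theta}$ by dominated
convergence.
\end{proof}

The next term of the expansion is needed only for the normal modes. As in
\cite{S}, let
\begin{equation}\label{eq:C2}
C_2(\theta):=\begin{dcases}
-\int_0^1y^{2-\theta}dy
+\int_1^\infty\big(\lfloor y\rfloor^{2-\theta}-y^{2-\theta}\big)dy
&2<\theta<3,\\
\int_0^\infty\frac{\chi(y)-y^2}{y^\theta}\,dy&3<\theta\le4 .
\end{dcases}
\end{equation}

\begin{lemma}\label{lem:second}
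For $\theta>2$ and $\xi\ne0$,
\[
\lim_{\e\to0}\frac1{m_\theta(\e)}
\Big(\frac{\hat\alpha(\e\xi)}{j_\theta(\e)^2}-\Omega(\xi)^2\Big)
=B_\theta(\xi).
\]
\end{lemma}

\begin{proof}
If $2<\theta<3$, let $h_\kappa(y):=\kappa^{-2}\chi(\kappa y)y^{-\theta}$.
Then
\[
\frac{\hat\alpha(\e\xi)-C_1(\theta)\kappa^{\theta-1}}{\kappa^2}
=-\int_0^1h_\kappa(y)\,dy
+\int_1^\infty\big(h_\kappa(\lfloor y\rfloor)-h_\kappa(y)\big)dy .
\]
We have $h_\kappa(y)\to y^{2-\theta}$, $0\le h_\kappa(y)\le y^{2-\theta}$
and $|h_\kappa'(y)|\le(2+\theta)y^{1-\theta}$. By dominated convergence,
the right-hand side tends to $C_2(\theta)$.

If $\theta=3$, the function
$\kappa\mapsto\sum_{x\ge1}\chi(\kappa x)x^{-3}$ is $C^1$ and vanishes at
$0$ together with its derivative. For small $\kappa>0$ its second
derivative is
\[
2\sum_{x\ge1}\frac{\cos\kappa x}x=-2\log\Big(2\sin\frac\kappa2\Big)
=-2\log\kappa+O(\kappa^2),
\]
the series converging locally uniformly on $(0,2\pi)$. Two integrations
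give $\hat\alpha(\e\xi)=\kappa^2(\frac32-\log\kappa)+O(\kappa^4)$.

If $3<\theta\le4$, apply \eqref{eq:riemann} to
$h(y)=(\chi(y)-y^2)y^{-\theta}$, with the majorant
$\min\{1,y^{2-\theta}\}$. This gives
$(\hat\alpha(\e\xi)-C_1(\theta)\kappa^2)/\kappa^{\theta-1}
\to C_2(\theta)$.

If $\theta>4$, then
$|\hat\alpha(\e\xi)-C_1(\theta)\kappa^2|/\kappa^3
\le\sum_{x\ge1}x^{3-\theta}\min\{\kappa x,1\}\to0$.

In each case the claim follows on substituting $\kappa=2\pi\e|\xi|$.
\end{proof}

\section{On the equivalence of \eqref{eq:mainF} and \eqref{eq:mainZ}}

The two forms of Theorem~\ref{thm:main} are linked by the standard
aliasing estimate.

\begin{lemma}\label{lem:sample}
Let $g$ be the inverse Fourier transform of a bounded function $\tilde g$
with $|\tilde g(\xi)|\le M\xi^{-2}$. Then
$\|g(\e\,\cdot)-P_\e g\|_\e\le\pi^2M\e^{3/2}$.
\end{lemma}

\begin{proof}
For $x\in\Z$, the function $\xi\mapsto e^{2\pi i\xi\e x}$ has period
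$1/\e$. Therefore
\[
g(\e x)-(P_\e g)_x=\int_{\T/\e}e^{2\pi i\xi\e x}h(\xi)\,d\xi,\qquad
h(\xi):=\sum_{r\in\Z\setminus\{0\}}\tilde g(\xi+r/\e).
\]
On $\T/\e$ we have
$|h|\le M\e^2\sum_{r\ne0}(|r|-\frac12)^{-2}=\pi^2M\e^2$. By
\eqref{eq:parseval}, the norm to be estimated equals
$\|h\|_{L^2(\T/\e)}\le\pi^2M\e^{3/2}$.
\end{proof}

\end{document}
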